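\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Connectedness of the solution set\\ of the negative spherical perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of unit vectors in $\R^n$ which satisfy $\alpha n$ random
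linear inequalities with a negative margin $-t$. For every $t>0$ we prove
that this set is connected, and even $\eps n$-connected, when $\alpha$ is
below an explicit density $\alpha_c(t)$. This density is sharp for the mean
number of components, and its asymptotic value $(2/e)e^{t^2/2}$ is a sharp
threshold in probability when $t$ grows like a large multiple of
$\sqrt{\log n}$. For large fixed $t$ we establish two more phases: one where
a giant component coexists with exponentially many small ones, and one where
the set is shattered.
\end{abstract}

\section{Introduction}

The spherical perceptron is the simplest model of a random system of
continuous constraints. Given independent standard Gaussian vectors
$g_1,\dots,g_m\in\R^n$ with $m/n\to\alpha$, and a real number $t$, its set of
solutions is
\[
S=S(t)=\{x\in\R^n;\ |x|=1,\ \lan g_a,x\ran\le t\mbox{ for all }a\}.
\]
With the usual signs, the margin is $\kappa=-t$. For $t\le0$ the set $S$ is
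geodesically convex, and the model is well understood \cite{We,Ga,S-T}.

For $t>0$ convexity is lost. This case, called the negative perceptron, was
put forward by Franz and Parisi \cite{F-P} as a model of jamming, and it
serves as a test case for non-convex learning problems. Rigorous work has
dealt with the existence of solutions and with algorithms
\cite{St,E-S,M-Z-Z}. In particular, let $p$ be the probability that a given
point violates a given constraint. Montanari, Zhong and Zhou \cite{M-Z-Z}
showed that for large $t$ solutions exist up to $\alpha\sim(\log t)/p$, and
that linear programming finds one up to $\alpha\sim1/p$.

The shape of $S$ has been explored by the methods of statistical physics
\cite{An,Ba,KD1,KD2}. In \cite{KD2}, Kent-Dobias expects a region of
parameters where $S$ is connected and a region where it is broken into many
pieces. He also raises the possibility of a hybrid region, where most of $S$
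is connected but small isolated pieces exist. To our knowledge none of these
had been established, apart from connectedness in the elementary range
$\alpha<1$. In this paper we prove that all three occur.

Let $\Phi$ be the Gaussian distribution function, and set
\begin{equation}\label{eq:Sigma}
\Sigma(\alpha,t)=\alpha\log\alpha-(\alpha-1)\log(\alpha-1)
+(\alpha-1)\log\Phi(t)-\frac{t^2}2-\log2 .
\end{equation}
Let $\alpha_c(t)$ be the first zero of $\Sigma(\cdot,t)$ on $[1,\infty)$.
For any $t>0$ and $\alpha<\alpha_c(t)$ we show that there is $\eps>0$ such
that, with probability tending to one, $S$ is connected and
\[
\pi_i(S)=0\quad\mbox{for }1\le i\le\eps n .
\]
Immediately above $\alpha_c(t)$ the mean number of components is
$e^{n\Sigma(\alpha,t)+o(n)}$, which is exponentially large (see
Theorem~\ref{th:conn}). One has $\alpha_c(t)\sim(2/e)e^{t^2/2}$ as
$t\to\infty$. When $C_0\log n\le t^2\le n$, we prove that this value is a
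sharp threshold in probability, and we find the exponential growth rate of
the number of components above it (see Theorem~\ref{th:sharp}).

Next we take $t$ large and fixed, and we set $\rho=\alpha p$. There are
absolute constants $0<\rho_0<\rho_1$ with the following properties (see
Theorems~\ref{th:giant} and~\ref{th:small}). For $\rho\le\rho_0$, one
component carries all but an exponentially small fraction of $S$, and there
are exponentially many others. For $\rho\ge\rho_1$, every component carries
an exponentially small fraction. Thus the giant component disappears at a
density of the same order as the algorithmic threshold of \cite{M-Z-Z}.

We do not locate the onset of disconnection exactly for fixed $t$. In that
regime $\alpha_c(t)$ is proved to be sharp in the mean only. Disconnection in
probability is obtained at $\alpha=\rho/p$ for any $\rho>0$ and
$t\ge t_0(\rho)$, and $1/p$ is of order $t\,\alpha_c(t)$.

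The topology of $S$ in low degrees depends only on critical points of low
index, and these can be counted. This principle was used for spin glasses in
\cite{A-B-C} and for unions of random balls in \cite{B-A}. The exposure of
one constraint at a time in Section~\ref{s:vol} is a method of Talagrand
\cite{Ta}, and the use of a planted solution to prove shattering goes back to
Achlioptas and Coja-Oghlan \cite{A-C}.

\section{Notations and review}

We denote by $\Sp$ the unit sphere of $\R^n$, by $\sigma$ the uniform
probability on a sphere, and by $b_0(S)$ the number of components of $S$. We
write ``w.h.p.'' for ``with probability tending to one as $n\to\infty$''.
Unless otherwise stated, $t>0$ is fixed and $m/n\to\alpha$. The letter $C$
stands for positive constants, which are absolute outside
Section~\ref{s:vol}.

We denote by $\eta$ a standard Gaussian variable, by $\varphi$ its density,
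and by $\xi_d$ a standard Gaussian vector in $\R^d$. Then $p=\Phi(-t)$, and
$\varphi(t)/2t\le p\le\varphi(t)/t$ for $t\ge1$. On the unit sphere of
$\R^{d+1}$ one has
\begin{equation}\label{eq:cap}
\sigma\{y;\lan x,y\ran\ge q\}\le(1-q^2)^{d/2}\qquad(0\le q\le1).
\end{equation}
If $\eta,\eta'$ are jointly Gaussian and standard, with correlation at most
$q$, a bound on their sum gives
\begin{equation}\label{eq:two}
\P(\eta\ge s,\ \eta'\ge s)\le e^{-s^2/(1+q)}\qquad(s\ge0).
\end{equation}

We use Slepian's lemma, Gaussian concentration and the usual bounds on the
singular values of Gaussian matrices without further comment. We also need
the following three results.

\medskip\noindent
{\em Wendel's theorem} \cite{We}. If $\alpha<2$, then $S(0)\neq\emptyset$
w.h.p.

\medskip\noindent
{\em Gordon's inequality} \cite{Go}. Let $Y$ be a standard Gaussian
$m\times d$ matrix, let $A$ be a compact set of unit vectors of $\R^m$, and
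let $b\in\R^m$. Then
\[
\E\min_{\lambda\in A}\bigl(|Y^T\lambda|+\lan\lambda,b\ran\bigr)
\ge\E|\xi_d|+\E\min_{\lambda\in A}\lan\lambda,\xi_m+b\ran .
\]

\noindent
{\em Morse theory for a maximum} \cite{A-P-S}. Let $f$ be the maximum of
finitely many smooth functions on a compact manifold. A point is critical if
a convex combination of the differentials of the active functions vanishes
there. It is non-degenerate if these differentials are affinely independent,
the coefficients are positive, and the Hessian of the same combination is
non-degenerate on their common kernel. Its index is the index of this
restricted Hessian. If $s<s'$ are regular values and the critical points
between them are non-degenerate, then $\{f\le s'\}$ is obtained from
$\{f\le s\}$, up to homotopy, by attaching a $j$-cell for each such point of
index $j$.

\section{Critical simplices}

Set $f(x)=\max_a\lan g_a,x\ran$, so that $S(t)=\{f\le t\}$. For
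$I\subset\{1,\dots,m\}$ with $1\le|I|\le n$, let $P_I$ be the point closest
to the origin in the affine hull of $(g_a)_{a\in I}$. We write
\[
P_I=h_Ix_I=\sum_{a\in I}\lambda_ag_a,\qquad h_I>0,\quad x_I\in\Sp,\quad
\sum_{a\in I}\lambda_a=1,
\]
and we set $y_a=g_a-P_I$ for $a\in I$.

\begin{definition}
The set $I$ is {\em critical} if all $\lambda_a$ are positive and
$\lan g_a,x_I\ran<h_I$ for $a\notin I$. For an interval $K$, we denote by
$\nu_j(K)$ the number of critical sets with $|I|=n-j$ and $h_I\in K$.
\end{definition}

\begin{lemma}\label{l:morse}
Let $0\le s<s'\le\infty$. Almost surely, $S(s')$ is obtained from $S(s)$, up
to homotopy, by attaching $\nu_j([s,s'])$ cells of dimension $j$ for each $j$.
\end{lemma}
\begin{proof}
Almost surely, any family of at most $n$ of the $g_a$ is linearly
independent, no $n+1$ of them lie in an affine hyperplane, no coefficient
$\lambda_a$ vanishes, and $s,s'$ differ from all $h_I$. Let $f(x)=h\ge0$ and
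let $I$ be the active set at $x$. The active gradients are the vectors
$g_a-hx$. Hence $x$ is critical exactly when $h>0$, $I$ is critical and
$x=x_I$. The corresponding combination is $h\lan x_I,\cdot\,\ran$. Its
Hessian at $x_I$ is negative definite, and the common kernel has dimension
$n-|I|$.
\end{proof}

\begin{lemma}\label{l:law}
Let $|I|=k=n-j\ge2$.
\begin{enumerate}
\item[\rm(i)] $h_I$ is independent of $\lambda$, and $kh_I^2$ has the law
$\chi^2_{j+1}$.
\item[\rm(ii)] The density of $\omega=\lambda/|\lambda|$ on the unit sphere
of $\R^k$ is proportional to $\lan u,\omega\ran_+^{j+1}$, where
$u=k^{-1/2}(1,\dots,1)$.
\item[\rm(iii)] Given $h_I$ and $\lambda$, the Gram matrix of the $y_a$ has
the law of $\Pi\Gamma\Gamma^T\Pi$, where $\Gamma$ is a standard Gaussian
$k\times(n+1)$ matrix and $\Pi$ is the orthogonal projection onto
$\lambda^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
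Express the matrix with rows $g_a$ in an orthonormal basis of $\R^k$ which
starts with $u$. Let $v$ be the first row, $D$ the matrix of the other rows,
and $V$ the span of these. Then $\sqrt k\,P_I=v+D^T\beta$ is the projection
of $v$ to $V^\perp$, where $\beta=-(DD^T)^{-1}Dv$, and
$\sqrt k\,\lambda=(1,\beta)$. Hence $kh_I^2$ has the law $\chi^2_{j+1}$ and
is independent of $(D,\beta)$.

Given $D$, the vector $\beta$ is Gaussian with covariance $(DD^T)^{-1}$. So
the density of $(D,\beta)$ is proportional to
\[
\det(DD^T)^{1/2}\exp\bigl(-\tfrac12|D|^2-\tfrac12|D^T\beta|^2\bigr).
\]
In our basis the matrix $Y$ with rows $y_a$ has first row $-\beta^TD$ and
remaining rows $D$. Regard it as a map from $\R^n$ to $\lambda^\perp$. In the
variables $(Y,\beta)$ the density becomes
\[
(1+|\beta|^2)^{-(n+1)/2}\,\det(YY^T)^{1/2}e^{-|Y|^2/2}.
\]
The determinant raises the number of degrees of freedom of the Wishart matrix
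$YY^T$ from $n$ to $n+1$, which is (iii). In the chart $\beta$ the uniform
measure on the hemisphere has density proportional to $(1+|\beta|^2)^{-k/2}$,
and $\lan u,\omega\ran=(1+|\beta|^2)^{-1/2}$. This gives (ii).
\end{proof}

Let $r_j$ be the probability that all $\lambda_a$ are positive. On the
positive orthant one has $k^{-1/2}\le\lan u,\omega\ran\le1$. Moreover
\[
2\int\lan u,\omega\ran_+^{j+1}d\sigma
=\frac{\E|\eta|^{j+1}}{\E|\xi_k|^{j+1}}\ge\Bigl(\frac{j+1}{Cn}\Bigr)^{(j+1)/2}.
\]
Therefore
\begin{equation}\label{eq:r}
r_0\ge2^{-n}n^{-1/2},\qquad r_j\le2^{1-k}\Bigl(\frac{Cn}{j+1}\Bigr)^{(j+1)/2}.
\end{equation}
Since the $g_a$ with $a\notin I$ are independent of $x_I$, we get
\begin{equation}\label{eq:count}
\E\,\nu_j(K)=\binom mk\,r_j\,\E\bigl[\Phi(h_I)^{m-k};\,h_I\in K\bigr].
\end{equation}

\begin{proposition}\label{p:count}
Let $\alpha\ge1$, let $K\subset[0,\infty)$ be a closed interval, and let
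$\gamma>0$. There exists $\eps>0$ such that, for large $n$,
\[
\E\sum_{j\le\eps n}\nu_j(K)\le
\exp\Bigl(n\max_{h\in K}\Sigma(\alpha,h)+\gamma n\Bigr).
\]
\end{proposition}
\begin{proof}
The density of $h_I$ is
$2(k/2)^{(j+1)/2}h^je^{-kh^2/2}/\Gamma(\frac{j+1}2)$, and
$h^j\le e^{jh^2/2}$. By \eqref{eq:r} and Stirling's formula, for
$j\le\eps n$ and large $n$ the right-hand side of \eqref{eq:count} is at most
\[
\int_K\exp\bigl(n[\Sigma(\alpha,h)+\eps h^2+\eps']\bigr)\,dh,
\]
where $\eps'\to0$ as $\eps\to0$. Since $\Sigma(\alpha,h)+h^2/2$ is bounded
for $h\ge0$, the assertion follows.
\end{proof}

We now single out critical sets which produce components. Set
$\delta=n^{-10}/4t$.

\begin{definition}
A set $I$ with $|I|=n$ is {\em regular} if all $\lambda_a$ are positive,
$t-\delta\le h_I\le t$, the matrix with rows $y_a$ has operator norm at most
$3\sqrt n$, and $\max_{a\in I}\lan y_a,w\ran\ge n^{-5}$ for every unit vector
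$w\perp x_I$. We denote by $X$ the number of sets which are both regular and
critical.
\end{definition}

Note that regularity depends only on $(g_a)_{a\in I}$. We set
\[
T_l=\binom ml\,2^{-l}e^{-lt^2/2}.
\]

\begin{lemma}\label{l:X}
Let $m\ge n$ and $m\varphi(t)=O(n)$, where $t$ is either fixed or varies in
$[1,\sqrt n\,]$. For large $n$ one has $b_0(S)\ge X$, and
\[
\E X=(1+o(1))\binom mn\P(I\mbox{ is regular})\,\Phi(t)^{m-n}
\ge n^{-C}\,T_n\,\Phi(t)^{m-n}.
\]
\end{lemma}
\begin{proof}
Let $I$ be regular and critical. At an angular distance $s\le n^{-5}/t$ from
$x_I$ one has
\[
f\ge h_I\cos s+n^{-5}\sin s\ge h_I+0.3\,n^{-5}s,
\]
and this exceeds $t$ for $s=n^{-5}/t$. Hence $x_I$ is the only minimizer of
$f$ on its component of $S$. This shows that $b_0(S)\ge X$.

For $h\in[t-\delta,t]$ one has $\Phi(h)^{m-n}=(1+o(1))\Phi(t)^{m-n}$, which
gives the equality. By \eqref{eq:r} and Lemma~\ref{l:law}, the first two
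conditions of regularity hold with probability at least
$n^{-C}2^{-n}e^{-nt^2/2}$. Let us show that, given these, the last two hold
w.h.p.

The conditional density of $\omega$ with respect to the uniform probability
on the orthant is at most $\sqrt n$. Hence $\min\omega_a\ge n^{-3}$ and
$\min\lambda_a\ge n^{-7/2}$ w.h.p. By Lemma~\ref{l:law}\,(iii), the $n-1$
non-zero singular values of the matrix with rows $y_a$ lie in
$[1/n,3\sqrt n\,]$ w.h.p. Then for a unit vector $w\perp x_I$, the numbers
$z_a=\lan y_a,w\ran$ satisfy $\sum\lambda_az_a=0$ and
$\max|z_a|\ge n^{-3/2}$. It follows that
$\max z_a\ge\min\lambda_a\cdot\max|z_a|\ge n^{-5}$.
\end{proof}

\section{The threshold for connectedness}

The function $\Sigma(\alpha,h)$ is concave in each variable on
$[1,\infty)\times[0,\infty)$, and it is negative for $\alpha=1$. For fixed $h$
it is maximal at $\alpha=1/\Phi(-h)$, and
\begin{equation}\label{eq:max}
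\Sigma\bigl(1/\Phi(-h),h\bigr)=-\log\bigl(2\Phi(-h)\bigr)-h^2/2\ge0,
\end{equation}
with equality only for $h=0$. Hence $\alpha_c(t)$ is well defined and
$1<\alpha_c(t)<1/p$. The expansion
$\Sigma(\alpha,t)=\log(e\alpha/2)-t^2/2+O(1/\alpha+\alpha p)$ gives
$\alpha_c(t)\sim(2/e)e^{t^2/2}$ as $t\to\infty$.

\begin{theorem}\label{th:conn}
Let $t>0$.
\begin{enumerate}
\item[\rm(i)] If $\alpha<\alpha_c(t)$, there exists $\eps>0$ such that
w.h.p.\ $S$ is non-empty and connected, and $\pi_i(S)=0$ for
$1\le i\le\eps n$.
\item[\rm(ii)] For any $\alpha>1$ one has
$\lim\frac1n\log\bigl(1+\E\,b_0(S)\bigr)=\max\bigl(\Sigma(\alpha,t),0\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Assume first that $\alpha<1$, or that $\Sigma(\alpha,\cdot)<0$ on
$[t,\infty)$. Then for some $\eps>0$, w.h.p.\ $\nu_j([t,\infty))=0$ for all
$j\le2\eps n$. This follows from $|I|\le m$ in the first case and from
Proposition~\ref{p:count} in the second. By Lemma~\ref{l:morse}, $\Sp$ is
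obtained from $S$ by attaching cells of dimension greater than $2\eps n$,
which gives the result.

In the remaining case $\alpha>1$, $\Sigma(\alpha,t)<0$, and
$\Sigma(\alpha,h)\ge0$ for some $h>t$. By concavity $\Sigma(\alpha,\cdot)<0$
on $[0,t]$. Since $\alpha<1/p$, \eqref{eq:max} then forces $\alpha<2$. By
Wendel's theorem $S(0)$ is non-empty w.h.p. It is the trace on $\Sp$ of a
convex cone containing no line, so it is contractible. By
Proposition~\ref{p:count} and Lemma~\ref{l:morse}, w.h.p.\ $S$ is obtained
from $S(0)$ by attaching cells of dimension greater than $2\eps n$.

\medskip\noindent
(ii) Lemma~\ref{l:X} gives $\E\,b_0(S)\ge e^{n\Sigma(\alpha,t)+o(n)}$. Since
$\Sp$ is connected and $b_0(S(0))\le1$, Lemma~\ref{l:morse} gives
\begin{equation}\label{eq:b0}
b_0(S)\le1+\nu_1([t,\infty)),\qquad b_0(S)\le1+\nu_0([0,t]).
\end{equation}
By concavity, on one of these two intervals $\Sigma(\alpha,\cdot)$ is maximal
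at $t$. We apply Proposition~\ref{p:count} to that interval.
\end{proof}

\begin{example}
One has $\alpha_c(1)\approx1.96$, $\alpha_c(2)\approx6.7$ and
$\alpha_c(3)\approx74$.
\end{example}

For the second moment of $X$ we shall need a conditional form of
\eqref{eq:r}.

\begin{lemma}\label{l:cond}
Let $1\le t\le\sqrt n$, $|I'|=n$, $\emptyset\ne J\subsetneq I'$ and
$l=n-|J|$. Fix $(g_a)_{a\in J}$ with $t-\delta\le h_J\le4\sqrt n$, and set
$s=1-(t-\delta)^2/h_J^2$. Then the conditional probability that $I'$ is
regular is at most $n^C\,2^{-l}e^{-lt^2/2}s^{l/2}$.
\end{lemma}
\begin{proof}
Project orthogonally along the direction of the affine hull of
$(g_a)_{a\in J}$. In the image $\R^{l+1}$ these vectors become the single
point $P=P_J$, and the other vectors of $I'$ become $l$ independent standard
Gaussian points. If $I'$ is regular, the hyperplane through these $l+1$
points has a unit normal $x$ with $\lan P,x\ran\in[t-\delta,t]$, and their
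projections $P^x,z_1,\dots,z_l$ to $x^\perp$ have $0$ in their convex hull.
By the Blaschke--Petkantschin formula for hyperplanes through $P$
(\cite[Theorem 7.2.1]{S-W}), this event has probability
\[
2\int_{\lan P,x\ran\in[t-\delta,t]}e^{-l\lan P,x\ran^2/2}\,
\frac{\E\bigl[\,|\det(z_i-P^x)_i|\,;\,0\in\operatorname{conv}(P^x,z_1,\dots,z_l)\bigr]}
{\E|\det(z_i)_i|}\,d\sigma(x).
\]
Here the $z_i$ are independent standard Gaussian vectors of $x^\perp$, and
the constant is determined by the case $P=0$.

When the simplex contains $0$, the quantity $|\det(z_i-P^x)_i|$ is the sum of
the absolute values of the $l+1$ determinants formed from
$P^x,z_1,\dots,z_l$. This sum is invariant under changes of sign of the
$z_i$, and exactly one of the $2^l$ choices of signs puts $0$ in the simplex.
So the quotient equals $2^{-l}(1+l|P^x|/\E|\xi_l|)\le n^C2^{-l}$. By
\eqref{eq:cap} the domain of integration has measure at most $s^{l/2}$.
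\end{proof}

\begin{theorem}\label{th:sharp}
There is an absolute constant $C_0$ with the following property. Let
$t=t(n)$ satisfy $C_0\log n\le t^2\le n$, let $c>0$ be fixed, and let
$m=\lfloor cn\,e^{t^2/2}\rfloor$.
\begin{enumerate}
\item[\rm(i)] If $c<2/e$, then w.h.p.\ $S$ is non-empty and connected.
\item[\rm(ii)] If $c>2/e$, then $\frac1n\log b_0(S)\to\log(ec/2)$ in
probability.
\end{enumerate}
\end{theorem}
\begin{proof}
For $j=0,1$ and $k=n-j$ one has $\P(h_I\ge t)\le e^{-kt^2/2}$ and
$\binom mk\le(em/k)^k$. By \eqref{eq:r} and \eqref{eq:count},
$\E\,\nu_j([t,\infty))\le n^C(ec/2)^n$ for large $n$. With
Lemma~\ref{l:morse} and \eqref{eq:b0}, this proves (i) and the upper bound in
(ii).

Let $c>2/e$. Since $mp=O(n/t)=o(n)$, Lemma~\ref{l:X} gives
$\E X\ge(ec/2)^ne^{-o(n)}$. It is thus enough to prove
$\E X^2\le(1+o(1))(\E X)^2$.

Condition on the vectors indexed by two regular sets $I,I'$. The probability
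that both are critical is at most $R\,\Phi(t)^{2(m-n)}$, where we may always
take $R=e^{o(n)}$. If $\lan x_I,x_{I'}\ran\le1/2$ we may take $R=1+o(1)$.
Indeed, by \eqref{eq:two} each of the other constraints is then satisfied at
both points with probability at most $\Phi(t)^2+e^{-2t^2/3}$, and both
$me^{-2t^2/3}$ and $np$ tend to $0$.

If $I$ and $I'$ are disjoint, they are regular independently, and given this,
$x_I$ and $x_{I'}$ are independent and uniform. By \eqref{eq:cap} these pairs
contribute at most $(1+o(1))(\E X)^2$.

Now let $J=I\cap I'$ have $j$ elements, $1\le j<n$, and set $l=n-j$.
Condition on $(g_a)_{a\in I}$, with $I$ regular. The barycenter of
$(y_a)_{a\in J}$ has norm at most $3\sqrt{n/j}$, so that
$h_I^2\le h_J^2\le t^2+9n/j$. Hence Lemma~\ref{l:cond} applies, with
\begin{equation}\label{eq:s}
s\le\Bigl(1+\frac{jt^2}{20n}\Bigr)^{-1}.
\end{equation}
Let $\bar R$ be the conditional mean of $R$ given that $I'$ is regular. We
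claim that $\bar R\le2$ if $s\ge15/16$ and $l\ge n/2$. In that case the
component of $x_{I'}$ in the span of $(g_a)_{a\in J}$ has norm
$h_{I'}/h_J\le0.3$. By rotation invariance the other component has a uniform
direction in a space of dimension $l$. So $\lan x_I,x_{I'}\ran>1/2$ has
exponentially small probability, and the claim follows.

One has $T_l/T_n\le\bigl(2ne^{t^2/2}/(m-n)\bigr)^j\le6^j$. By
Lemmas~\ref{l:X} and~\ref{l:cond}, the pairs with $|J|=j$ contribute to
$\E X^2/(\E X)^2$ at most
\[
U_j=n^C\binom nj\frac{T_l}{T_n}\,\sup\,(s^{l/2}\bar R),
\]
the supremum being taken over the conditioning. Fix a small $b>0$.
\begin{enumerate}
\item[(a)] Let $j\le bn$. If $s\ge15/16$, then \eqref{eq:s} gives
$s^{l/2}\le e^{-jt^2/100}$. Hence
\[
U_j\le2n^C(6n)^je^{-jt^2/100}+\binom nj6^j(15/16)^{n/4}e^{o(n)}.
\]
The sum over these $j$ tends to $0$ if $C_0$ is large and $b$ is small.
\item[(b)] Let $bn<j\le(1-b)n$. Then
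$U_j\le12^n(20/bt^2)^{bn/2}e^{o(n)}$, and $t\to\infty$.
\item[(c)] Let $l<bn$. Then
$U_j\le\binom nl(ecn/2l)^l(ec/2)^{-n}e^{o(n)}$, which is exponentially small
if $b$ is small.
\end{enumerate}
Finally the pairs $I=I'$ contribute $1/\E X$, which tends to $0$.
\end{proof}

\section{Estimates for the volume}\label{s:vol}

From now on $t$ is again fixed, and $\rho=\alpha p$. For $\Lambda\ge0$ set
\[
\psi=c\,\bigl(\one_{(-\infty,t]}+\Lambda\one_{[t-1/t,\,t]}\bigr),
\]
where $c$ is chosen so that $\E\psi(\eta)=1$. We define
\[
Z_i=\int\prod_{a\le i}\psi(\lan g_a,x\ran)\,d\sigma(x),\qquad
d\mu_i=Z_i^{-1}\prod_{a\le i}\psi(\lan g_a,x\ran)\,d\sigma(x).
\]
For $\Lambda=0$, the measure $\mu_m$ is the uniform probability on $S$. For
$\Lambda>0$ it favors the solutions at which many constraints are almost
tight.

\begin{proposition}\label{p:vol}
Let $\rho>0$, $\Lambda\ge0$ and $0<\eps<1$. If $t$ is large enough in terms
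of these three numbers, then w.h.p.
\[
Z_m\ge e^{-\eps n}\quad\mbox{and}\quad
\mu_m\otimes\mu_m\{\lan x,y\ran\ge\cos(2/t)\}\le e^{-n}.
\]
\end{proposition}
\begin{proof}
In this proof the constants depend on $\rho$ and $\Lambda$, but not on $t$ or
$n$. One has $\P(\eta\ge t-1/t)\le7p$. Hence $1/2\le c\le2$ for large $t$.
The function $\psi-c$ is bounded by $2(1+\Lambda)$ and supported in
$[t-1/t,\infty)$, so that $\E\psi(\eta)^2\le1+Cp$.

For $0<q<1$ set $Q_i=Z_i^2\,\mu_i\otimes\mu_i\{\lan x,y\ran>q\}$. By
\eqref{eq:cap} and the Cauchy--Schwarz inequality,
$\E Q_i\le(1+Cp)^m(1-q^2)^{(n-1)/2}$. We can therefore choose $q$,
independent of $t$, such that w.h.p.\ $Q_i\le e^{-3n}$ for all $i\le m$. Let
$\tau$ be the first $i$ for which $Z_i<e^{-n}$ or $Q_i>e^{-3n}$. Then
\begin{equation}\label{eq:spread}
\mu_i\otimes\mu_i\{\lan x,y\ran>q\}\le e^{-n}\quad\mbox{for }i<\tau .
\end{equation}

Condition on $g_1,\dots,g_i$ with $i<\min(\tau,m)$, and set
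\[
W=Z_{i+1}/Z_i=\int\psi(\lan g_{i+1},x\ran)\,d\mu_i(x).
\]
Then $\E W=1$ and $0\le W\le2(1+\Lambda)$. By \eqref{eq:two} and
\eqref{eq:spread}, there is $\gamma>0$ such that for large $t$, and then for
large $n$,
\begin{equation}\label{eq:var}
\Var W\le Ce^{-(t-1/t)^2/(1+q)}+Ce^{-n}\le p^{1+\gamma}.
\end{equation}

Next we bound the lower tail of $W$. Let $0<s<1/4$ and
$N=\lfloor1/4s\rfloor$, and let $x_1,\dots,x_N$ be independent samples from
$\mu_i$. If $W\le s$, then $\mu_i\{\lan g_{i+1},x\ran\le0\}\le2s$, so all the
$\lan g_{i+1},x_k\ran$ are positive with probability at least $1/2$. On the
other hand, suppose that the pairwise scalar products of the $x_k$ are at
most $q$. By Slepian's lemma, the probability that all the
$\lan g_{i+1},x_k\ran$ are positive is then at most $\E\,\Phi(v\eta)^N$,
where $v^2=q/(1-q)$. Splitting at $v\eta=\sqrt{\log N}$ bounds this by
$CN^{-\gamma}$, after decreasing $\gamma$. Set $A=2/\gamma$. Using
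\eqref{eq:spread} we obtain, for large $n$,
\begin{equation}\label{eq:tail}
\P(W\le s)\le Cs^\gamma\quad\mbox{for }s\ge n^{-A}.
\end{equation}

Set $L_i=-\log\max(W,n^{-A})$. Then
$L_i\le1-W+(1-W)^2+L_i\one_{\{W<1/2\}}$. By \eqref{eq:var}, \eqref{eq:tail}
and Chebyshev's inequality, the conditional mean of $L_i$ is at most
\[
p^{1+\gamma}+\int_0^\infty\min\bigl(4p^{1+\gamma},Ce^{-\gamma u}\bigr)du
\le Cp^{1+\gamma}\log(1/p).
\]
For large $t$ this is at most $\eps p/2\rho$. Since $|L_i|=O(\log n)$ and
$m=O(n)$, Chebyshev's inequality for martingales gives
$\sum_{i<\min(\tau,m)}L_i\le\eps n$ w.h.p. By \eqref{eq:tail}, w.h.p.\ the
truncation at $n^{-A}$ is never used in this sum. Hence w.h.p.\
$Z_{\min(\tau,m)}\ge e^{-\eps n}$, and consequently $\tau>m$. As
$\cos(2/t)>q$ for large $t$, the second assertion follows from
\eqref{eq:spread}.
\end{proof}

\section{Applications to large and small components}

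In this section $t\ge1$ and $r=1/3t$. We call $z\in\Sp$ {\em deep} if
$f(z)\le t-1/t$, and we call $w\in\Sp$ {\em good} if $|w-z|\le r$ for some
deep point $z$.

\begin{lemma}\label{l:chord}
If $x\in S$, $z$ is deep and $|x-z|\le1/t$, then the shortest arc from $x$ to
$z$ lies in $S$.
\end{lemma}
\begin{proof}
For $0\le s\le1$, the vector $v=(1-s)x+sz$ satisfies
$\lan g_a,v\ran\le t(1-s/t^2)$ and
$|v|\ge|v|^2=1-s(1-s)|x-z|^2\ge1-s/t^2$.
\end{proof}

Thus the deep points within distance $r$ of a good point $w$ lie in a single
component $S_w$ of $S$. One has $S_w=S_{w'}$ if $w,w'$ are good and
$|w-w'|\le r$, and $w\in S_w$ if $w\in S$.

We introduce the convex increasing function
$\chi(h)=\E\bigl(\eta+3+3t(h-t)\bigr)_+^2$, and we set
$H(w)=\sum_a\chi(\lan g_a,w\ran)$.

\begin{lemma}\label{l:gordon}
Let $B$ be the set of points $w\in\Sp$ which satisfy $H(w)\le n/4$ and are
not good. Then $\E\,\sigma(B)\le e^{-n/9}$ for large $n$.
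\end{lemma}
\begin{proof}
Fix $w$, condition on the numbers $h_a=\lan g_a,w\ran$, and assume
$H(w)\le n/4$. The projections of the $g_a$ to $w^\perp$ are the rows of a
standard Gaussian $m\times(n-1)$ matrix $Y$. Set $b_a=(t-1/t-h_a)/r$. If
$Yv\le b$ for some $v\in w^\perp$ with $|v|\le1$, then $(w+rv)/|w+rv|$ is
deep and $w$ is good. Otherwise, by separation of convex sets,
\[
F(Y)=\min\bigl\{|Y^T\lambda|+\lan\lambda,b\ran;\ \lambda\ge0,\ |\lambda|=1\bigr\}
\]
is negative. By Gordon's inequality,
\[
\E F\ge\E|\xi_{n-1}|-\E|(\xi_m-b)_+|\ge\sqrt{n-2}-\sqrt{H(w)}
\ge\sqrt{n-2}-\sqrt n/2.
\]
Since $F$ is $1$-Lipschitz, $\P(F<0)\le e^{-n/9}$.
\end{proof}

\begin{theorem}\label{th:giant}
There are absolute constants $\rho_0,t_0>0$ such that, if $t\ge t_0$ and
$\rho\le\rho_0$, then w.h.p.\ $S$ has a component of measure at least
$(1-e^{-\rho_0n})\,\sigma(S)>0$.
\end{theorem}
\begin{proof}
One has $\chi(h)\le Ce^{\gamma t(h-t)}$ for $\gamma=\frac12,1,2$, and
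$\varphi(h)\le\varphi(t)e^{-t(h-t)}$. Using $\gamma=2$ for $h\le t$ and
$\gamma=\frac12$ for $h\ge t$, we get $\E\chi(\eta)\le Cp$. For
$0\le\theta\le\pi/2$ set $\chi_\theta(h)=\E\chi(h\cos\theta+\eta\sin\theta)$.
Using $\gamma=1$ and $\sin^2\theta\le2(1-\cos\theta)$, we find an absolute
constant $C_1$ such that
\[
\E\chi_\theta(\eta)\le C_1p,\qquad\chi_\theta(h)\le C_1\quad\mbox{for }h\le t.
\]

Set $L=\lceil5t\rceil$ and $\theta_l=\pi l/2L$ for $0\le l\le L$. For
orthogonal unit vectors $x,y$, set $w_l=x\cos\theta_l+y\sin\theta_l$.
Consecutive points $w_l$ are at distance at most $r$. Let $\P_y$ and $\E_y$
refer to a uniform choice of $y\perp x$. We call $x\in S$ {\em typical} if
\[
\sum_a\chi_{\theta_l}(\lan g_a,x\ran)\le n/6\ \mbox{ for all }l,
\qquad\P_y(w_l\in B\mbox{ for some }l)\le1/10 .
\]
We apply Chernoff's bound to the first condition. For the second we use
Lemma~\ref{l:gordon}, since each $w_l$ is uniform when $x$ is. The mean
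measure of the non-typical points of $S$ is therefore at most
\[
(L+1)\bigl(e^{-n/6C_1+2mp}+10e^{-n/9}\bigr).
\]
For a small absolute $\rho_0$, this measure is w.h.p.\ at most
$e^{-4\rho_0n}$. On the other hand, add constraints until $\rho=\rho_0$ and
apply Proposition~\ref{p:vol} with $\Lambda=0$ and $\eps=\rho_0/2$. This
gives $\sigma(S)\ge e^{-3\rho_0n}$ w.h.p., if $t\ge t_0$. It remains to show
that w.h.p.\ all typical points lie in one component.

W.h.p.\ the matrix with rows $g_a$ has norm $O(\sqrt n)$, and
$\max|g_a|\le(1+o(1))\sqrt n$. Assume this, and let $x$ be typical. Write
$\xi_{n-1}=|\xi_{n-1}|\,y$ and apply Jensen's inequality to the radial
variable. We get
\[
\E_y\,\chi(\lan g_a,w_l\ran)\le
\E\chi\bigl(\lan g_a,x\ran\cos\theta_l+(1+o(1))\,\eta\sin\theta_l\bigr)
\le\chi_{\theta_l}(\lan g_a,x\ran)+o(1).
\]
The error is uniform because $\lan g_a,x\ran\le t$. Hence
$\E_yH(w_l)\le n/6+o(n)$. The function $y\mapsto\sqrt{H(w_l)}$ is
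$O(\sqrt n)$-Lipschitz, so its variance is $O(1)$ by the Poincar\'e
inequality on the sphere. Thus $\P_y(H(w_l)>n/4)=o(1)$. Consequently, with
$\P_y$-probability at least $9/10-o(1)$, all the $w_l$ are good. In that case
$x\in S_x=S_y$.

Let $x,x'$ be typical. Choose a uniform point of $\Sp$, and let $y,y'$ be its
normalized projections to $x^\perp$ and $x'^\perp$. With probability at least
$4/5-o(1)$ one has $x\in S_y$, $x'\in S_{y'}$ and $|y-y'|\le r$. Hence $x$
and $x'$ lie in the same component.
\end{proof}

We turn to the small components. Diameters are measured by angles.

\begin{theorem}\label{th:small}
There is an absolute constant $\rho_1$ with the following property. For any
$\rho>0$ there exists $t_0(\rho)$ such that, if $t\ge t_0(\rho)$ and
$\alpha=\rho/p$, then w.h.p.:
\begin{enumerate}
\item[\rm(i)] $S$ has at least $e^n/4$ components of diameter at most $2/t$;
\item[\rm(ii)] if $\rho\ge\rho_1$, the components of diameter at most $2/t$
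carry all but a fraction $e^{-n/4}$ of the measure of $S$, and no component
carries more than a fraction $e^{-n/4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call $x\in S$ {\em trapped} if no point of $S$ makes the angle $1/t$ with
$x$. The component of a trapped point has diameter at most $2/t$.

Let $N$ be the number of indices $a$ with $t-1/t\le\lan g_a,x\ran\le t$. For
such an index and a unit vector $w\perp x$,
\[
\lan g_a,\,x\cos(1/t)+w\sin(1/t)\ran\ge t-\frac3{2t}+\sin(1/t)\lan g_a,w\ran,
\]
which exceeds $t$ if $\lan g_a,w\ran\ge2$. Hence $x$ is trapped as soon as
the convex hull of the projections to $x^\perp$ of these $N$ vectors contains
the ball of radius $2$ about $0$.

Consider $N\ge n$ independent standard Gaussian points in $\R^{n-1}$. If
their convex hull does not contain this ball, some facet bounds a half-space
of Gaussian measure at most $\Phi(2)$ which contains all the points. The
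probability of this is at most
\[
2\binom N{n-1}\Phi(2)^{N-n+1}.
\]
Choose an absolute constant $C_2\ge2$ such that this is at most $e^{-n}$
whenever $N\ge C_2n$. Set $\rho_1=8C_2$ and $\Lambda=(\rho_1/\rho-1)_+$.

Fix $x$ and weight the law of the $g_a$ by $\prod_a\psi(\lan g_a,x\ran)$. The
projections to $x^\perp$ remain standard Gaussian and independent of the
numbers $\lan g_a,x\ran$. The variable $N$ is binomial, with parameter at
least $(1+\Lambda)\varphi(t)/2t\ge(1+\Lambda)p/2$. Its mean is thus at least
$(4C_2-o(1))n$, so that $\P(N<C_2n)\le e^{-n}$. Integrating over $x$ we
obtain, under the original law,
\[
\E\bigl[Z_m\,\mu_m\{x\mbox{ is not trapped}\}\bigr]\le2e^{-n}.
\]

Apply Markov's inequality and Proposition~\ref{p:vol} with $\eps=1/4$. W.h.p.\
the components $K$ of diameter at most $2/t$ satisfy
\[
\sum_K\mu_m(K)\ge1-e^{-n/4},\qquad\sum_K\mu_m(K)^2\le e^{-n}.
\]
The Cauchy--Schwarz inequality gives (i). If $\rho\ge\rho_1$, then
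$\Lambda=0$ and $\mu_m$ is uniform on $S$, which gives (ii).
\end{proof}

Theorems~\ref{th:conn}, \ref{th:giant} and~\ref{th:small} together give the
three phases.

\begin{corollary}
For every sufficiently large fixed $t$, the following hold w.h.p.
\begin{enumerate}
\item[\rm(i)] If $\alpha<\alpha_c(t)$, then $S$ is connected.
\item[\rm(ii)] If $\alpha=\rho_0/p$, then $S$ has exponentially many
components, and one of them carries all but an exponentially small fraction
of its measure.
\item[\rm(iii)] If $\alpha=\rho_1/p$, then $S$ has positive measure, and each
component carries an exponentially small fraction of it.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{A-C} D.~Achlioptas and A.~Coja-Oghlan,
{\em Algorithmic barriers from phase transitions,}
Proc. 49th IEEE Symposium on Foundations of Computer Science, 793--802 (2008).

\bibitem{A-P-S} A.~Agrachev, D.~Pallaschke and S.~Scholtes,
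{\em On Morse theory for piecewise smooth functions,}
J. Dynam. Control Systems \textbf{3}, 449--469 (1997).

\bibitem{An} B.~L.~Annesi, C.~Lauditi, C.~Lucibello, E.~M.~Malatesta,
G.~Perugini, F.~Pittorino and L.~Saglietti,
{\em The star-shaped space of solutions of the spherical negative perceptron,}
arXiv:2305.10623.

\bibitem{A-B-C} A.~Auffinger, G.~Ben Arous and J.~\v{C}ern\'y,
{\em Random matrices and complexity of spin glasses,}
Comm. Pure Appl. Math. \textbf{66}, 165--201 (2013).

\bibitem{Ba} C.~Baldassi, E.~M.~Malatesta, G.~Perugini and R.~Zecchina,
{\em Typical and atypical solutions in non-convex neural networks with
discrete and continuous weights,} arXiv:2304.13871.

\bibitem{B-A} O.~Bobrowski and R.~J.~Adler,
{\em Distance functions, critical points, and the topology of random
\v{C}ech complexes,} Homology Homotopy Appl. \textbf{16}, 311--344 (2014).

\bibitem{E-S} A.~El Alaoui and M.~Sellke,
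{\em Algorithmic pure states for the negative spherical perceptron,}
arXiv:2010.15811.

\bibitem{F-P} S.~Franz and G.~Parisi,
{\em The simplest model of jamming,} arXiv:1501.03397.

\bibitem{Ga} E.~Gardner,
{\em The space of interactions in neural network models,}
J. Phys. A \textbf{21}, 257--270 (1988).

\bibitem{Go} Y.~Gordon,
{\em Some inequalities for Gaussian processes and applications,}
Israel J. Math. \textbf{50}, 265--289 (1985).

\bibitem{KD1} J.~Kent-Dobias,
{\em On the topology of solutions to random continuous constraint
satisfaction problems,} arXiv:2409.12781.

\bibitem{KD2} J.~Kent-Dobias,
{\em Structure of solutions to continuous constraint satisfaction problems
through the statistics of wedged and inscribed spheres,} arXiv:2510.12926.

\bibitem{M-Z-Z} A.~Montanari, Y.~Zhong and K.~Zhou,
{\em Tractability from overparametrization: the example of the negative
perceptron,} Probab. Theory Related Fields \textbf{188}, 805--910 (2024).

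\bibitem{S-W} R.~Schneider and W.~Weil,
{\em Stochastic and Integral Geometry,} Springer (2008).

\bibitem{S-T} M.~Shcherbina and B.~Tirozzi,
{\em Rigorous solution of the Gardner problem,}
Comm. Math. Phys. \textbf{234}, 383--422 (2003).

\bibitem{St} M.~Stojnic,
{\em Negative spherical perceptron,} arXiv:1306.3980.

\bibitem{Ta} M.~Talagrand,
{\em Mean Field Models for Spin Glasses,} Volumes I and II, Springer (2011).

\bibitem{We} J.~G.~Wendel,
{\em A problem in geometric probability,}
Math. Scand. \textbf{11}, 109--111 (1962).

\end{thebibliography}
\end{document}
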